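\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\z}{\bm{z}}
\newcommand{\ba}{\bm{a}}
\newcommand{\X}{\bm{X}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ev}{\langle k\rangle}

\begin{document}

\title{An elementary proof of Ide's theorem on entire functions generated by linear recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
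\maketitle

\begin{abstract}
Ide attached to a linear recurrence an entire function of two variables and proved the algebraic independence of its values and partial derivatives at algebraic points. We give a short, self-contained proof of his theorem from Liouville's inequality and elementary algebra. It works with the truncations of the sums and products involved, and needs neither a vanishing theorem for power series nor a criterion for the independence of Mahler functions. In the $p$-adic case it also removes the hypothesis that the characteristic polynomial is irreducible.
\end{abstract}

\section{Introduction and the results}\label{sec:1}

An entire function may have algebraically independent values at all nonzero algebraic points, even when all its derivatives are included. Nishioka \cite{N1986,N1996} showed that this happens for $\sum a^{k!}x^k$ and for $\sum a^{d^k}x^k$, where $a$ is algebraic, $0<|a|<1$, and $d\geq2$ is an integer. Tanaka and Ide then treated exponents which form a linear recurrence. We begin with their results.

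Throughout, $p$ stands for a prime or for $\infty$, and $\C_p$ is the completed algebraic closure of $\Q_p$, with absolute value $|\cdot|_p$; thus $\C_\infty=\C$. We regard $\Qbar$ as a subfield of $\C_p$ and fix $a\in\Qbar$ with $0<|a|_p<1$. The exponents form a nonzero sequence $R=\{R_k\}_{k\geq0}$ of nonnegative integers with
\begin{equation}\label{eq:rec}
R_{k+n}=c_1R_{k+n-1}+\cdots+c_nR_k\quad(k\geq0),
\end{equation}
where $n\geq2$, $c_1,\ldots,c_n\in\Z_{\geq0}$, and $c_n\neq0$. Put $\Phi(X):=X^n-c_1X^{n-1}-\cdots-c_n$. Ide's hypotheses for $p=\infty$ and for a prime $p$ are, respectively:
\begin{itemize}
\setlength{\leftskip}{5mm}
\item[(R)$_\infty$] Neither $1$ nor $-1$ is a root of $\Phi$, no quotient of two different roots of $\Phi$ is a root of unity, and $R$ is not a geometric progression.
\item[(R)$_p$] $\Phi$ is irreducible over $\Q$ and has a real root which exceeds the complex absolute value of every other root.
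\end{itemize}

\begin{rem}\label{rem:R}
For a prime $p$, (R)$_p$ implies (R)$_\infty$. Indeed, $\Phi$ has no rational root, so $\Phi(\pm1)\neq0$ and $R$ is not geometric. If a quotient of two different roots were a root of unity, a Galois conjugation taking one of them to the dominant root would produce a second root of the same absolute value.
\end{rem}

Under (R)$_\infty$ the sequence $R$ grows exponentially (Lemma \ref{lem:rec} below). Hence
\begin{gather*}
F(x):=\sum_{k\geq0}a^{R_k}x^k,\qquad G(y):=\prod_{k\geq0}(1-a^{R_k}y),\\
\Theta(x,y):=\sum_{k\geq0}a^{R_k}x^k\prod_{j\geq0,\ j\neq k}(1-a^{R_j}y)
\end{gather*}
are entire, and their values and derivatives at algebraic points lie in $\Qbar_p$. They are related by $\Theta(x,0)=F(x)$ and $\Theta(1,y)=-G'(y)$. For $\beta\in\Qbar$ put
$$I_\beta:=\{k\geq0\mid a^{R_k}\beta=1\},\qquad N_\beta:=\sharp I_\beta,$$
so that $N_\beta$ is the order of $G$ at $\beta$.

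\begin{thm}[{Tanaka; see \cite[Theorems 3 and 4]{Ide}}]
For $p=\infty$, and under {\rm(R)}$_\infty$, the numbers $F^{(l)}(\alpha)$ $(\alpha\in\Qbar^\times,\ l\geq0)$ are algebraically independent over $\Q$. So are the numbers $G^{(m)}(\beta)$ $(\beta\in\Qbar^\times,\ N_\beta=0,\ m\geq0)$.
\end{thm}

\begin{thm}[{Ide \cite[Theorem 5]{Ide}}]\label{thm:Ide}
For every $p\leq\infty$, and under {\rm(R)}$_p$, the numbers
\begin{equation}\label{eq:family}
\frac{\partial^{l+m}\Theta}{\partial x^l\partial y^m}(\alpha,\beta)\quad(\alpha\in\Qbar^\times,\ \beta\in\Qbar,\ l\geq0,\ m\geq N_\beta),\qquad G^{(N_\beta)}(\beta)\quad(\beta\in\Qbar^\times),
\end{equation}
taken together, are algebraically independent over $\Q$.
\end{thm}

Our purpose is a simpler proof of Theorem \ref{thm:Ide}. The argument treats all $p$ alike, and so it gives the following statement, which contains Theorem \ref{thm:Ide} by Remark \ref{rem:R}.

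\begin{thm}\label{thm:main}
For every $p\leq\infty$, and under {\rm(R)}$_\infty$, the numbers \eqref{eq:family}, taken together, are algebraically independent over $\Q$.
\end{thm}

\begin{ex}
The sequence $R_k=(3^k-(-2)^k)/5$ satisfies $R_{k+2}=R_{k+1}+6R_k$, with $\Phi(X)=(X-3)(X+2)$. Theorem \ref{thm:main} applies to it for all $p$, and Theorem \ref{thm:Ide} only for $p=\infty$.
\end{ex}

As in \cite{Ide}, we pass to Lambert type series and infinite products, namely
$$\xi(\alpha,\beta,l,m):=\sum_{k\geq0,\ k\notin I_\beta}\binom kl\alpha^k\left(\frac{a^{R_k}}{1-\beta a^{R_k}}\right)^{m+1},\qquad
\eta(\beta):=\prod_{k\geq0,\ k\notin I_\beta}(1-\beta a^{R_k}).$$

\begin{thm}\label{thm:main2}
For every $p\leq\infty$, and under {\rm(R)}$_\infty$, the numbers $\xi(\alpha,\beta,l,m)$ $(\alpha\in\Qbar^\times$, $\beta\in\Qbar$, $l,m\geq0)$ and $\eta(\beta)$ $(\beta\in\Qbar^\times)$, taken together, are algebraically independent over $\Q$.
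\end{thm}

Ide proves his version of Theorem \ref{thm:main2} by establishing a general criterion for the values of Mahler functions. His proof draws on Masser's vanishing theorem \cite{Masser} and a $p$-adic analogue of Mahler's, on Nishioka's extension of these to exponential polynomial coefficients \cite{N1996}, on the Skolem--Mahler--Lech theorem, on the criteria of Kubota \cite{Kubota} and Nishioka \cite{N1996} for the independence of functions, and on two theorems of Tanaka \cite{T1999} about rational solutions of functional equations. Further results of this kind are in \cite{Ide2023,IT}; the proof in \cite{IT} again rests on Kubota's criteria and Tanaka's method. In the complex case one can now pass from functions to values by the lifting theorem of Adamczewski and Faverjon \cite{AF}, refined by Brechler \cite{Brechler}. That theorem is much deeper than what is needed here, and the independence of the functions would remain to be proved.

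We invoke none of these results. We show that the \emph{truncations} of the sums and products are algebraically independent as sequences (Proposition \ref{prop:trunc}). This is a statement about polynomials, and it is exactly the nonvanishing which Mahler's method requires. Two further devices keep the proof short. Treating the index $k$ as a variable makes every difference equation one of first order, so that derivatives give rise to no Jordan blocks. The rational solutions of these equations are then found from the edges of a Newton polytope.

Several ingredients are borrowed. The auxiliary function of Section \ref{sec:4}, with its count of dimensions, comes from Mahler's method \cite{Mahler} as developed by Kubota, Loxton and van der Poorten, and Nishioka (see \cite{N}). The monomial transformation and Lemma \ref{lem:rec}\,(i) are known from \cite{Mahler,T1996}. Lemma \ref{lem:rational} is a variant of Tanaka's theorems \cite{T1999}, which he proved by means of a generic point of a variety; the coprimality used at the start of our proof is classical (cf.\ \cite{N}). Deriving the independence of sums and products from first order equations is an idea of Ostrowski and Kolchin, whose difference analogue is found in Karr \cite{Karr} and, for sequences, in Schneider \cite{Schneider}. Finally, Nishioka, Tanaka and Tanuma \cite{NTT} have recently given an algebraic proof of a vanishing theorem for polynomials and used it to simplify Mahler's method. That idea has therefore appeared before, and Lemma \ref{lem:vanish} is an easy statement of the same kind. We have seen only the abstract of \cite{NTT}, so we cannot compare the arguments in detail.

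Section \ref{sec:2} derives Theorem \ref{thm:main} from Theorem \ref{thm:main2}. Section \ref{sec:3} deals with the truncations, and Section \ref{sec:4} proves Theorem \ref{thm:main2}. From now on (R)$_\infty$ is assumed.

\section{Proof of Theorem \ref{thm:main}}\label{sec:2}

\begin{proof}[Proof that Theorem \ref{thm:main2} implies Theorem \ref{thm:main}]
Let $\alpha$ run through a finite subset of $\Qbar^\times$ containing $1$, let $\beta$ run through a finite subset of $\Qbar$, and let $0\leq l,m\leq M$. Denote by $\F$ the field generated over $\Qbar$ by
\begin{equation}\label{eq:finite}
\frac{\partial^{l+N_\beta+m}\Theta}{\partial x^l\partial y^{N_\beta+m}}(\alpha,\beta)\quad\text{and}\quad G^{(N_\beta)}(\beta)\ \ (\beta\neq0).
\end{equation}
Every finite part of \eqref{eq:family} lies in such a list. The list of the $\xi(\alpha,\beta,l,m)$ and $\eta(\beta)$ $(\beta\neq0)$, with the same ranges, has the same length. By Theorem \ref{thm:main2} and a comparison of transcendence degrees, it suffices to show that these numbers lie in $\F$.

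Fix $\alpha$ and $\beta$, and put
$$N:=N_\beta,\qquad G_\beta(y):=\prod_{k\notin I_\beta}(1-a^{R_k}y),\qquad H_\beta(x,y):=\sum_{k\notin I_\beta}\frac{a^{R_k}x^k}{1-a^{R_k}y}.$$
Then $G(y)=c(y-\beta)^NG_\beta(y)$ with $c\in\Qbar^\times$, and $G_\beta(\beta)=\eta(\beta)\neq0$. Since $G'(y)=-\Theta(1,y)$ and $G(0)=1$, the Taylor coefficients of $G$ at $\beta$ lie in $\F$ up to order $N+M+1$. Hence those of $G_\beta$ lie in $\F$ up to order $M+1$. In particular $\eta(\beta)\in\F$. Next,
$$c(y-\beta)^NG_\beta(y)H_\beta(x,y)=\Theta(x,y)+\frac{G(y)}{y-\beta}\sum_{k\in I_\beta}x^k.$$
On the right, the coefficient of $(x-\alpha)^l(y-\beta)^{N+m}$ lies in $\F$ for $0\leq l,m\leq M$. Dividing by $c(y-\beta)^NG_\beta(y)$, we find that the coefficient of $(x-\alpha)^l(y-\beta)^m$ in $H_\beta$ lies in $\F$ for the same $l,m$. This coefficient is $\alpha^{-l}\xi(\alpha,\beta,l,m)$.
\end{proof}

\section{Truncated sums and products}\label{sec:3}

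\subsection{The transformation $\sigma$}

Let $\Lambda$ be the group of all integer sequences $w=\{w_k\}_{k\geq0}$ which satisfy the recurrence \eqref{eq:rec}. The initial values identify $\Lambda$ with $\Z^n$. The shift $(\sigma w)_k:=w_{k+1}$ maps $\Lambda$ into itself, and it is invertible on $\Lambda\otimes\R$ because $c_n\neq0$. By a \emph{line} we mean a one-dimensional subspace of $\Lambda\otimes\R$. The line spanned by $R$ is denoted by $\ell$.

\begin{lem}\label{lem:rec}
\begin{enumerate}
\item There is $\rho>1$ such that every nonzero $w\in\Lambda$ with nonnegative initial values satisfies $w_k\asymp\rho^k$ for large $k$.
\item If $\Delta$ is a finite set of lines and $\sigma\Delta\setminus\{\ell\}=\Delta\setminus\{\ell\}$, then $\ell\notin\Delta\cup\sigma\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) As $\Phi(1)=1-\sum c_i$ is nonzero, it is negative, so $\Phi$ has a root $\rho>1$. If $d$ divides every $i$ with $c_i>0$, then $\zeta\rho$ is a root whenever $\zeta^d=1$. So these $i$ have greatest common divisor $1$, and every large integer is a sum of them. Some $w_k$ with $k\geq n$ is positive, and $w_{k+i}\geq c_iw_k$ for all $k\geq n$. Hence $w_k>0$ for all large $k$. Upper and lower bounds for $w_k/\rho^k$ at $n$ consecutive indices persist by \eqref{eq:rec}.

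(ii) The sets $\Delta$ and $\sigma\Delta$ have the same size, so they are equal. If $\ell\in\Delta$, then $\sigma^dR=cR$ for some $d\geq1$ and $c\neq0$. The minimal polynomial of the sequence $R$ then divides both $\Phi$ and $X^d-c$. The roots of $X^d-c$ are simple and their quotients are roots of unity. So the minimal polynomial has degree one and $R$ is geometric, contrary to (R)$_\infty$.
\end{proof}

Let $\z=(z_1,\ldots,z_n)$ be variables. For $w\in\Lambda$ put $\z^w:=z_1^{w_0}\cdots z_n^{w_{n-1}}$, and let $\sigma$ act on $\Qbar(\z)$ as the $\Qbar$-endomorphism with $\sigma(\z^w):=\z^{\sigma w}$. Let $\ba_k\in(\Qbar^\times)^n$ be the point such that $\ba_k^w=a^{w_k}$ for all $w\in\Lambda$. Then $(\sigma D)(\ba_k)=D(\ba_{k+1})$ for every Laurent polynomial $D$. We write
$$u:=\z^R,\qquad\text{so that}\quad u(\ba_k)=a^{R_k}.$$

\subsection{Vanishing lemma}

Recall that the sequences $\{k^l\gamma^k\}_{k\geq0}$ $(l\geq0,\ \gamma\in\Qbar^\times)$ are linearly independent over $\Qbar$. They span the ring $\cE$ of exponential polynomials.

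\begin{lem}\label{lem:vanish}
\begin{enumerate}
\item If $W\subset\Lambda\setminus\{0\}$ is finite and nonempty, then $\min_{w\in W}|w_k|$ is unbounded. In particular $\sigma W\neq W$.
\item If $D\in\Qbar[\z^{\pm1}]$ is nonzero, then $D(\ba_k)\neq0$ for infinitely many $k$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\rho_1,\rho_2,\ldots$ be the distinct roots of $\Phi$. None is a root of unity: it would be nonreal, and its quotient by its complex conjugate would violate (R)$_\infty$. Choose $d\geq1$ such that the $\rho_i^d$ generate a free abelian group $\Gamma$. The sequences $k^l\gamma^k$ $(\gamma\in\Gamma)$ span a ring isomorphic to the group ring $\Qbar[t][\Gamma]$, which is a domain. For $w\in W$ and $c\in\Z$, the sequence $w_{dk}-c$ is a nonzero element of this ring, since $1,\rho_1^d,\rho_2^d,\ldots$ are distinct. Hence $\prod_{w\in W}\prod_{|c|\leq B}(w_{dk}-c)$ is a nonzero sequence for every $B$, which proves the first claim. If $\sigma W=W$, the elements of $W$ would be periodic, hence bounded.

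(ii) We may assume that $D$ has at least two terms. Apply (i) to the nonzero differences of its exponents. Along a suitable sequence of indices $k\to\infty$, the integers $w_k$, where $w$ runs through the exponents of $D$, become arbitrarily far apart. The term with the least $w_k$ then exceeds the sum of the others in $|\cdot|_p$.
\end{proof}

\subsection{Rational solutions of first order equations}

Let $t$ be a new variable, put $C:=\Qbar(t)$, and extend $\sigma$ to $C(\z)$ by $\sigma t:=t+1$. Let $\cU$ be the group of elements of $\Qbar(u)^\times$ with neither a zero nor a pole at $u=0$.

\begin{lem}\label{lem:rational}
Let $g\in C(\z)$ satisfy $\sigma g=eg+b$, where $e\in\cU$ and $b\in C(u)$. If $b=0$ or $e$ is constant, then $g\in C$.
\end{lem}

\begin{proof}
We work in the factorial ring $L:=C[\z^{\pm1}]$, whose units are the elements with one term. For nonzero $Q\in L$, let $\Delta(Q)$ be the set of lines parallel to an edge of the Newton polytope of $Q$, that is, of the convex hull of its exponents. A segment counts as its own edge, so $\Delta(Q)$ is empty only if $Q$ is a unit. The Newton polytope of a product is the Minkowski sum of those of the factors, and the edge directions of a Minkowski sum are those of its summands. Thus
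\begin{equation}\label{eq:Delta}
\Delta(QQ')=\Delta(Q)\cup\Delta(Q'),\qquad\Delta(\sigma Q)=\sigma\Delta(Q).
\end{equation}

We may assume $g\neq0$, and we first show that $g\in L$. Write $g=U/Q$ with $U,Q\in L$ coprime. Then $\sigma U$ and $\sigma Q$ are coprime too. Indeed, $L$ is a free $\sigma(L)$-module, with basis the $\z^v$ where $v$ runs through representatives of $\Lambda/\sigma\Lambda$. So if $T=\sum\z^v\sigma T_v$ and $\sigma Q\mid T\sigma U$, then $Q\mid T_vU$ for every $v$, whence $Q\mid T_v$ and $\sigma Q\mid T$.

Write $e=e_1/d$ and $b=b_1/d$ with $d,e_1,b_1\in C[u]$. The equation becomes $dQ\,\sigma U=(e_1U+b_1Q)\,\sigma Q$, and therefore
\begin{equation}\label{eq:div}
\sigma Q\mid dQ,\qquad Q\mid e_1\sigma Q.
\end{equation}
Since $\Delta(de_1)\subset\{\ell\}$, it follows from \eqref{eq:Delta} that $\Delta(Q)$ and $\sigma\Delta(Q)$ agree apart from $\ell$. By Lemma \ref{lem:rec}\,(ii), neither contains $\ell$. A nonunit divisor $T$ of $de_1$ has $\Delta(T)=\{\ell\}$, so it divides neither $Q$ nor $\sigma Q$. Now \eqref{eq:div} shows that $\sigma Q/Q$ is a unit. Hence $\sigma$ permutes the nonzero differences of the exponents of $Q$. By Lemma \ref{lem:vanish}\,(i) there are none, so $Q$ is a unit and $g\in L$.

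If $b=0$, the same argument applies to $1/g$. Then $g$ is a unit of $L$, and so is $e=\sigma g/g$. As $e$ is regular and nonzero at $\z=\bm 0$, it is constant. Thus $e$ is constant in both cases.

Let $W$ be the set of nonzero exponents of $g$. From $d\cdot(\sigma g-eg)=b_1$ we see that all exponents of $\sigma g-eg$ lie on $\ell$. So $W$ and $\sigma W$ agree outside $\ell$. By Lemma \ref{lem:rec}\,(ii), applied to the lines spanned by the elements of $W$, neither set meets $\ell$. Hence $\sigma W=W$, and $W$ is empty by Lemma \ref{lem:vanish}\,(i).
\end{proof}

\subsection{Algebraic independence of the truncations}\label{sec:3.4}

Fix distinct quadruples $(\alpha_i,\beta_i,l_i,m_i)\in\Qbar^\times\times\Qbar\times\Z_{\geq0}^2$ $(1\leq i\leq r)$ and distinct $\delta_1,\ldots,\delta_s\in\Qbar^\times$. Put
\begin{gather*}
b_i=b_i(t,u):=\binom{t}{l_i}\left(\frac{u}{1-\beta_iu}\right)^{m_i+1},\\
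\xi_i(k):=\sum_{0\leq\nu<k,\ \nu\notin I_{\beta_i}}\alpha_i^\nu b_i(\nu,a^{R_\nu}),\qquad
\eta_j(k):=\prod_{0\leq\nu<k,\ \nu\notin I_{\delta_j}}(1-\delta_ja^{R_\nu}).
\end{gather*}
For large $k$, the sequence $x_i(k):=\alpha_i^{-k}\xi_i(k)$ satisfies $x_i(k+1)=\alpha_i^{-1}(x_i(k)+b_i(k,a^{R_k}))$. Accordingly we take variables $\X=(X_1,\ldots,X_r)$ and extend $\sigma$ to $C(\z)[\X]$ by
$$\sigma X_i:=\alpha_i^{-1}(X_i+b_i).$$

\begin{lem}\label{lem:eigen}
If $P\in C(\z)[\X]$ is nonzero and $\sigma P=eP$ with $e\in\cU$, then $P\in\Qbar$ and $e=1$.
\end{lem}

\begin{proof}
Suppose first that $P$ has degree $0$ in $\X$. Then $P\in\Qbar(t)$ by Lemma \ref{lem:rational}. The quotient $e=P(t+1)/P(t)$ does not involve $t$, and letting $t\to\infty$ gives $e=1$. A periodic rational function is constant, so $P\in\Qbar$.

It remains to exclude positive degree. By the chain rule,
$$\sigma(\partial P/\partial X_i)=\alpha_ie\,\partial P/\partial X_i.$$
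After repeated differentiation we may therefore assume that $P=g+\sum\theta_iX_i$ has total degree one. By the case of degree $0$, each nonzero $\theta_i$ lies in $\Qbar$ and has $\alpha_ie=1$. So $e$ is constant, and the terms free of $\X$ give $\sigma g=eg-e\sum\theta_ib_i$. Lemma \ref{lem:rational} yields $g\in C$, and hence
$$\sum_i\theta_i\binom{t}{l_i}(u^{-1}-\beta_i)^{-m_i-1}=\sum_i\theta_ib_i\in C.$$
The indices with $\theta_i\neq0$ share the same $\alpha_i$, so their triples $(\beta_i,l_i,m_i)$ are distinct. Since the polynomials $\binom tl$ are linearly independent, this contradicts the uniqueness of partial fractions in the variable $u^{-1}$.
\end{proof}

Let $\Y=(Y_1,\ldots,Y_s)$ be further variables. For $A\in\cE[\X,\Y,\z]$, let $A\ev\in\Qbar$ be obtained by taking the $k$th term of each coefficient and substituting $X_i=\xi_i(k)$, $Y_j=\eta_j(k)$, $\z=\ba_k$.

\begin{prop}\label{prop:trunc}
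If $A\in\cE[\X,\Y,\z]$ is nonzero, then $A\ev\neq0$ for infinitely many $k$.
\end{prop}

\begin{proof}
Suppose not. Substitute $\xi_i(k)=\alpha_i^kx_i(k)$, noting that $\alpha_i^k$ is a unit of $\cE$, and expand the coefficients in the basis $k^l\gamma^k$. We get, for all large $k$,
\begin{equation}\label{eq:relation}
\sum_{\nu=1}^qP_\nu(k,\ba_k,\bm x(k))\,y_\nu(k)=0.
\end{equation}
Here the $P_\nu\in\Qbar[t,\z,\X]$ are nonzero, and the $y_\nu(k)$ are sequences $\gamma^k\prod_j\eta_j(k)^{\mu_j}$ belonging to distinct tuples $(\gamma,\mu_1,\ldots,\mu_s)$. They never vanish, and $y_\nu(k+1)=e_\nu(a^{R_k})y_\nu(k)$ for large $k$, where the corresponding polynomials $e_\nu(u)=\gamma\prod_j(1-\delta_ju)^{\mu_j}$ are distinct elements of $\cU$.

Let $\cV$ consist of all $(P_1,\ldots,P_q)\in\Qbar(\z)[t,\X]^q$ with the following property: for some nonzero common denominator $D\in\Qbar[\z]$ of the $P_\nu$, \eqref{eq:relation} holds for all large $k$ with $D(\ba_k)\neq0$. This is a nonzero vector space over $\Qbar(\z)$. Replacing $k$ by $k+1$ and $D$ by $\sigma D$ shows that it is stable under
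$$\tau(P_1,\ldots,P_q):=(e_1\sigma P_1,\ldots,e_q\sigma P_q).$$
Give the monomial $\X^{\bm\lambda}t^l$ in the $\nu$th component the label $(\nu,\lambda_1,\ldots,\lambda_r,l)$, and order the labels lexicographically. Then $\tau$ maps this monomial to $e_\nu\prod_i\alpha_i^{-\lambda_i}$ times itself, plus smaller terms.

Choose a nonzero $\bm P=(P_\nu)\in\cV$ with the least possible leading monomial and with leading coefficient $1$. Then $\tau\bm P$ has the same leading monomial, with a coefficient $e\in\cU$. By minimality $\tau\bm P-e\bm P=0$, that is, $\sigma P_\nu=(e/e_\nu)P_\nu$ for all $\nu$. By Lemma \ref{lem:eigen}, each nonzero $P_\nu$ is constant and has $e_\nu=e$. So exactly one $P_\nu$ is nonzero, and \eqref{eq:relation} fails for $\bm P$ at every $k$. But by Lemma \ref{lem:vanish}\,(ii) it holds for infinitely many $k$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:4}

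We use the basic properties of the absolute logarithmic height $h$ (see \cite[Chapter 3]{Wald}). These are $h(xy)\leq h(x)+h(y)$, $h(x+y)\leq h(x)+h(y)+\log2$, $h(1/x)=h(x)$, the bound
\begin{equation}\label{eq:height}
h(A(x_1,\ldots,x_m))\leq N\sum_ih(x_i)+O_A(1)
\end{equation}
for a polynomial $A$ over $\Qbar$ of degree at most $N$ in each variable, and Liouville's inequality
\begin{equation}\label{eq:Liouville}
\bigl|\log|x|_p\bigr|\leq[K:\Q]\,h(x)
\end{equation}
for a nonzero element $x$ of a number field $K$.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
In the notation of Section \ref{sec:3.4}, suppose that a nonzero $P\in\Q[\X,\Y]$ vanishes at $X_i=\xi(\alpha_i,\beta_i,l_i,m_i)$, $Y_j=\eta(\delta_j)$. Let $K$ be a number field containing $a$ and all $\alpha_i,\beta_i,\delta_j$. Let $K\{\z\}$ be the ring of power series over $K$ which converge near the origin of $\C_p^n$. By Lemma \ref{lem:rec}\,(i), each coordinate of $\ba_k$ is a power of $a$ with exponent $\asymp\rho^k$. In particular $\ba_k\to\bm0$.

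\medskip
\noindent\emph{Step 1: the relation in terms of truncations.} Put
$$f_i(t,\z):=\sum_{\nu\geq0}\alpha_i^\nu b_i(t+\nu,\sigma^\nu u),\qquad g_j(\z):=\prod_{\nu\geq0}(1-\delta_j\sigma^\nu u).$$
The monomial $\sigma^\nu u=z_1^{R_\nu}\cdots z_n^{R_{\nu+n-1}}$ has positive degree $\asymp\rho^\nu$. Hence $f_i\in K\{\z\}[t]$ and $g_j\in K\{\z\}$, with $f_i(t,\bm0)=0$ and $g_j(\bm0)=1$. Since $(\sigma^\nu u)(\ba_k)=a^{R_{k+\nu}}$, for large $k$ we have
$$\xi(\alpha_i,\beta_i,l_i,m_i)=\xi_i(k)+\alpha_i^kf_i(k,\ba_k),\qquad\eta(\delta_j)=\eta_j(k)g_j(\ba_k).$$
Let $\cR:=\cE[\X,\Y]$. Regarding $k$ and $\alpha_i^k$ as elements of $\cE$, define
$$\Psi:=P\bigl(X_1+\alpha_1^kf_1(k,\z),\ldots,X_r+\alpha_r^kf_r(k,\z),\,Y_1g_1(\z),\ldots,Y_sg_s(\z)\bigr).$$
This lies in the subring $\cR\otimes_KK\{\z\}$ of $\cR[[\z]]$. For each element $A$ of this subring, $A\ev$ makes sense when $k$ is large, and our assumption says that
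\begin{equation}\label{eq:zero}
\Psi\ev=0\quad\text{for all large }k.
\end{equation}
The constant term of $\Psi$ is $P$. It is not a zero divisor in $\cR$, because $\cR$ is a free $\Q[\X,\Y]$-module. So multiplication by $\Psi$ preserves the order of a series at $\z=\bm0$.

Write $\Psi$ as a $K\{\z\}$-linear combination of finitely many monomials $v_1,\ldots,v_q$ in $k$, $\alpha_i^k$, $X_i$, $Y_j$. The $\nu$th term of $\xi_i(k)$ and the $\nu$th factor of $\eta_j(k)$ have height $O(\rho^\nu)$. Summing over $\nu<k$, we obtain
\begin{equation}\label{eq:v}
h(v_i\ev)=O(\rho^k)\quad(1\leq i\leq q).
\end{equation}

\medskip
\noindent\emph{Step 2: the auxiliary function.} Let $V_N\subset\cR$ be the $K$-span of the monomials of degree at most $N$ in $v_1,\ldots,v_q$. As $1\leq\dim V_N\leq(N+1)^q$, there are infinitely many $N$ with
$$\dim V_{2N}\leq2^{q+1}\dim V_N;$$
otherwise $\dim V_N$ would grow at least like $N^{q+1}$ along the powers of $2$. Let $M$ be any positive integer, and fix such an $N$ with $N\geq2^{q+1}M^n$.

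We seek polynomials $A_0,\ldots,A_N$ in $\z$, not all zero, with coefficients in $V_N$ and degree at most $N$ in each $z_i$, such that
$$E:=A_0+A_1\Psi+\cdots+A_N\Psi^N$$
has order at least $MN$ at $\z=\bm0$. The coefficients of $E$ lie in $V_{2N}$. So we have at most $(MN)^n\dim V_{2N}\leq N^{n+1}\dim V_N$ homogeneous linear equations over $K$ in $(N+1)^{n+1}\dim V_N$ unknowns, and a solution exists. Removing a power of $\Psi$, which does not change the order, we may assume $A_0\neq0$. By \eqref{eq:zero} and Proposition \ref{prop:trunc},
\begin{equation}\label{eq:nonzero}
E\ev=A_0\ev\neq0\quad\text{for infinitely many }k.
\end{equation}

\medskip
\noindent\emph{Step 3: the estimates.} Let $k\to\infty$ through the indices in \eqref{eq:nonzero}. The positive constants $\kappa_1,\kappa_2,\kappa_3$ below are independent of $M$, $N$, and $k$, while the terms $O(1)$ may depend on everything except $k$.

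Choose a basis of $V_{2N}$ among the monomials which span it, and write $E=\sum_\omega\omega E_\omega$ over this basis, with $E_\omega\in K\{\z\}$. By \eqref{eq:Liouville} and \eqref{eq:v}, $|\omega\ev|_p\leq\exp(\kappa_1N\rho^k)$. Each $E_\omega$ has order at least $MN$, and the coordinates of $\ba_k$ have absolute value at most $\exp(-\kappa_2\rho^k)$. Therefore
$$\log|E\ev|_p\leq(\kappa_1-\kappa_2M)N\rho^k+O(1).$$
On the other hand, $A_0\ev$ is a fixed polynomial over $K$, of degree at most $N$ in each variable, evaluated at $v_1\ev,\ldots,v_q\ev$ and the coordinates of $\ba_k$. All these numbers lie in $K$ and have height $O(\rho^k)$. So \eqref{eq:height} and \eqref{eq:Liouville} give
$$\log|A_0\ev|_p\geq-\kappa_3N\rho^k-O(1).$$
Dividing by $N\rho^k$ and using \eqref{eq:nonzero}, we get $\kappa_2M\leq\kappa_1+\kappa_3$. This is absurd, since $M$ was arbitrary.
\end{proof}

\end{document}
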